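# Provably Physical-Constraint-Preserving High-Order Schemes for Multidimensional Eulerian Hyperelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and analyze explicit physical-constraint-preserving (PCP) schemes for three-dimensional nonlinear elasticity in Eulerian coordinates, with a general strictly polyconvex internal energy. The schemes provably keep the density and the temperature positive and respect a lower bound on the specific entropy. The obstacles are that the admissible set is not convex in the usual variables and that the constraints are coupled to curl and divergence involutions. We overcome them with the polyconvex extension of the equations, a quasi-linearization of the constraints, and one estimate that controls both the flux and the symmetrization source term. On Cartesian meshes we obtain constrained transport schemes of arbitrarily high order that are conservative and preserve the involutions exactly. They satisfy a fully discrete entropy inequality up to a vanishing tolerance, and their first-order version needs no tolerance. We prove that they converge with full order to smooth solutions, with no assumption on the numerical solution. On general meshes we obtain PCP discontinuous Galerkin schemes of any degree.

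## 1. Introduction

We study robust high-order methods for elastic solids under large deformation and shock loading. In impact and fluid–solid interaction problems a mesh that follows the material tends to tangle, so these solids are often computed in Eulerian coordinates. On the torus $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ the equations are

$$
\begin{aligned}
&\rho_t+\nabla\cdot(\rho v)=0, &&(\rho v)_t+\nabla\cdot(\rho v\otimes v-\sigma)=0,\\
&E_t+\nabla\cdot(Ev-\sigma^\top v)=0, &&(A_a)_t+\nabla(A_a\cdot v)=0,\qquad a=1,2,3 .
\end{aligned}\tag{1.1}
$$

Here $v$ is the velocity, $F$ is the deformation gradient, $A_1,A_2,A_3$ are the rows of $F^{-1}$, and $\rho=\det F^{-1}$. The total energy is $E=\rho(\frac12|v|^2+e)$, where $e=e(F,s)$ and $s$ is the specific entropy. The stress is $\sigma=\rho\,(\partial e/\partial F)F^\top$. The solution must also satisfy the involution $\nabla\times A_a=0$.

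Frame indifference prevents a realistic $e$ from being convex in $F$. The standard substitute is polyconvexity [1],
$$e(F,s)=g(\det F,\,F,\,\operatorname{cof}F,\,s).$$
Throughout we assume the following.

**(H)** The function $g$ is smooth on $\Omega=(0,\infty)\times\mathbb R^9\times\mathbb R^9\times(s_-,\infty)$, where $s_-\ge-\infty$. Its Hessian $\nabla^2g$ is positive definite, and $\partial_sg>0$.

There is no growth condition, so $e$ may blow up as $\det F\to0$. An example is the Mooney–Rivlin solid with a stiffened-gas law,
$$
g(\tau,F,K,s)=\frac{\kappa_1}2|F|^2+\frac{\kappa_2}2|K|^2+\frac{\exp(s)\,\tau^{1-\gamma}}{\gamma-1}+p_\infty\tau,\qquad \kappa_1,\kappa_2>0,\ \gamma>1 .\tag{1.2}
$$

A physical state has positive density and positive temperature $\partial_se$, and its entropy does not fall below the initial minimum. A conservative scheme recovers the thermal energy by subtracting the kinetic and stored energies from $E$. In a cold solid this difference is small. Once it turns negative, the entropy is undefined and the computation stops.

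Many Eulerian methods for (1.1) are available, for example [2, 11, 13, 19]. Some preserve the curl involution [4], and some balance energy and entropy at the discrete level [6]. Entropy-dissipative cell-centered schemes exist in Lagrangian coordinates [17]. Also in Lagrangian coordinates, polyconvexity yields implicit variational time discretizations [10], which were made to keep the Jacobian positive for radial motions in [20]. To our knowledge, no scheme of any order has been proved to preserve the physical constraints of (1.1) in several dimensions. The general theories [15, 28] do not apply, because they need a convex invariant set and one-dimensional building blocks.

Magnetohydrodynamics (MHD) is much better understood. Wu and Tang [27] and Wu [24] showed that its constraints are preserved by Lax–Friedrichs schemes under a discrete divergence condition. Wu and Shu [25] removed that condition for relativistic MHD. They replaced the nonlinear constraints by linear ones with free auxiliary variables, and offset the divergence error by a symmetrization source term. This quasi-linearization was later developed into a general framework [26]. Fully discrete entropy stability for MHD is treated in [7, 18]. All of these works concern a magnetic energy that is quadratic in the field, with a single divergence constraint.

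This paper carries the idea of [25] over to polyconvex elasticity, in four steps.

1. We pass to the polyconvex extension of (1.1), for which the admissible set is convex. All its involutions become a single matrix identity (Section 2).
2. We prove a splitting theorem for every energy satisfying (H) (Theorem 3.3). It gives positivity, the minimum entropy principle and a family of entropy inequalities. The required numerical viscosity tends to the physical wave speed as the jumps in the data tend to zero.
3. We construct conservative, involution-preserving PCP schemes of arbitrarily high order on Cartesian meshes (Theorems 4.1 and 4.3). We also construct PCP discontinuous Galerkin (DG) schemes on general meshes (Theorem 4.4).
4. We prove that the Cartesian schemes converge with full order to smooth solutions (Theorem 5.1).

Several other ingredients are borrowed. The polyconvex extension is due to Qin [21] and Demoulini, Stuart and Tzavaras [10]. Its Eulerian form is due to Wagner [23], and it was used numerically in [3]. See also [9, Chap. 5]. Our wave-speed condition is of the subcharacteristic type in [5], where the exchange of the roles of energy and entropy is also explained. The a posteriori fallback follows [8], and the bootstrap in the convergence proof goes back to Strang [22]. The paper is theoretical and reports no computations.

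## 2. Auxiliary observations at the PDE level

We first show that the variables of (1.1) are unsuitable. Let $e=e_0(F)+\exp(s)$, where $e_0\ge0$ vanishes exactly on the rotations. Take two states at rest with $\rho=1$ and the same energy $E=\vartheta>0$. In one of them $F^{-1}=I$, and in the other $F^{-1}$ is a quarter turn $R$.

Both states are stress free, so their fluxes vanish. A Lax–Friedrichs step on data that alternate between them therefore returns a convex combination, with $\rho=1$, $E=\vartheta$ and $F^{-1}=(1-t)I+tR$ for some $t\in(0,1)$. This matrix is not a rotation. The thermal energy $\vartheta-e_0(F)$ is thus negative when $\vartheta$ is small.

The remedy is to evolve the minors of $F^{-1}$ as well. Let $B_1,B_2,B_3$ be the columns of $\rho F$. They are the cross products $A_2\times A_3$, $A_3\times A_1$, $A_1\times A_2$, so they are divergence-free. The columns of $\operatorname{cof}F$ are $A_a/\rho$. With $m=\rho v$, define
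$$
U=(\rho,m,B,A,E)\in\mathbb R^{23},\qquad \xi=(\tau,F,K,s)=\rho^{-1}(1,B,A,\rho s)\in\Omega,\qquad z=\nabla g(\xi),
$$
so that $E=\rho(\frac12|v|^2+g(\xi))$.

From now on the components of $U$ are independent. Since $\partial_sg>0$, the map $(v,\xi)\mapsto U$ is a diffeomorphism of $\mathbb R^3\times\Omega$ onto an open set $\mathcal G$. This is the set of admissible states, and density and temperature are positive on it. For $s_0>s_-$ we write
$$\mathcal G(s_0)=\{U\in\mathcal G:\ s(U)\ge s_0\}.$$

A *flux matrix with normal* $n\in\mathbb R^3$ is a $20\times3$ matrix $M$ whose first row is $n^\top$ and whose last row is zero. The main example is $\mathcal L(U;n)$, defined by
$$
\mathcal L(U;n)\,w=\big(n\cdot w,\ (B_a\cdot n)\,w,\ w\times(A_a\times n),\ 0\big),\qquad w\in\mathbb R^3 .\tag{2.1}
$$
For any flux matrix we set
$$
S(U;M)=\big(0,\ M^\top z,\ (Mv)_F,\ (Mv)_K,\ z\cdot Mv\big)\in\mathbb R^{23},
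$$
where the subscripts select the $F$- and $K$-blocks. Let $\mathbf e_j$ be the coordinate vectors and $\mathcal L_j=\mathcal L(U;\mathbf e_j)$. The extended system is
$$
U_t+\sum_j\partial_jf_j(U)=0,\qquad f_j(U)=v_jU-S(U;\mathcal L_j).\tag{2.2}
$$
The $A_a$-component of $f_j$ is $(A_a\cdot v)\mathbf e_j$, and its $B_a$-component is $\mathbf e_j\times(B_a\times v)$. Hence (2.2) propagates the involutions
$$
\nabla\cdot B_a=0,\qquad\nabla\times A_a=0 .\tag{2.3}
$$
Together they state that $\mathcal D:=\sum_j\partial_j\mathcal L_j$ vanishes, because
$$\mathcal Dw=\big(0,\ (\nabla\cdot B_a)w,\ -w\times(\nabla\times A_a),\ 0\big).$$

The term $S(U;\mathcal D)$ is the analogue of the Godunov–Powell source term used in [25]. It is linear in the derivatives of $U$, and we write it as $\sum_jS_j(U)\partial_jU$. A dot denotes $\partial_t+v\cdot\nabla$. The following result is proved in Appendix A.

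**Proposition 2.1.** *Every $C^1$ function $U$ with values in $\mathcal G$ satisfies*
$$
U_t+\sum_j\partial_jf_j(U)+S(U;\mathcal D)=\frac{\partial U}{\partial(v,\xi)}\begin{pmatrix}\dot v-\tau\sum_j\mathcal L_j^\top\partial_jz\\[2pt] \dot\xi-\tau\sum_j\mathcal L_j\partial_jv\end{pmatrix}.\tag{2.4}
$$
*There is a smooth, symmetric positive definite matrix $H(U)$ such that each $H(f_j'+S_j)$ is symmetric. Moreover, $C^1$ solutions of (2.2) satisfy $\rho\,\partial_sg\,\dot s=-z\cdot\mathcal Dv$.*

A smooth solution of (1.1) has $\dot F=(\nabla v)F$ and $\dot s=0$. This gives $\rho\dot\xi=\sum_j\mathcal L_j\partial_jv$, and the chain rule gives $\sigma\mathbf e_j=\mathcal L_j^\top z$. By (2.4), its extension $U$ solves (2.2)–(2.3).

If the involutions fail, the last formula of the proposition shows that $s$ can decrease. A PCP scheme should therefore either preserve (2.3) discretely or include the source term. We will do each in turn.

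## 3. Numerical analysis techniques

### 3.1. Properties of admissible states

Take auxiliary variables $v^*\in\mathbb R^3$ and $\xi^*\in\Omega$, and let $z^*=\nabla g(\xi^*)$. We write
$$
g(\xi\,|\,\xi^*)=g(\xi)-g(\xi^*)-z^*\cdot(\xi-\xi^*)\ge0,\qquad r(v,\xi)=\tfrac12|v-v^*|^2+g(\xi\,|\,\xi^*).
$$
For $U\in\mathbb R^{23}$ and $\eta\in\mathbb R$ define the affine function
$$
\ell^*(U,\eta)=E-v^*\cdot m+\rho\big(\tfrac12|v^*|^2+z^*\cdot\xi^*-g(\xi^*)\big)-z^*\cdot(1,B,A,\eta).
$$

**Lemma 3.1 (Quasi-linearization).** *Let $\rho>0$ and $\tilde s>s_-$. Then $U\in\mathcal G(\tilde s)$ if and only if $\ell^*(U,\rho\tilde s)\ge0$ for all $(v^*,\xi^*)$. It suffices to test $v^*=m/\rho$ and $\xi^*=\rho^{-1}(1,B,A,\rho\tilde s)$. In particular, $\mathcal G(\tilde s)$ is convex.*

*Proof.* With $\tilde\xi=\rho^{-1}(1,B,A,\rho\tilde s)$,
$$
\ell^*(U,\rho\tilde s)=\Big[E-\frac{|m|^2}{2\rho}-\rho g(\tilde\xi)\Big]+\rho\,r(m/\rho,\tilde\xi).
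$$
The last term is nonnegative, and it vanishes for the stated choice of $(v^*,\xi^*)$. As a function of $s$, $g$ is convex and strictly increasing, hence unbounded above. So the bracket is nonnegative exactly when $U\in\mathcal G(\tilde s)$. Convexity follows because $\mathcal G(\tilde s)$ is an intersection of half-spaces. ∎

### 3.2. Technical estimates

Let $U\in\mathcal G$, let $\delta\ge0$, and let $M\ne0$ be a flux matrix with normal $n$. We define $c(U,M,\delta)$ as the smallest $c>0$ such that $c\ge2\delta|n|$ and
$$
(Mw)^\top\,\nabla^2g\Big(\xi+\frac{Mw'}{\rho c}\Big)\,Mw\le\rho^2c^2|w|^2\qquad\text{for all }w\in\mathbb R^3,\ |w'|\le\delta .\tag{3.1}
$$
We also set $c(U,0,\delta)=0$.

The argument of $\nabla^2g$ has first component at least $\tau/2$ and last component $s$. For $c\ge1$ it therefore stays in a compact subset of $\Omega$, and all large $c$ satisfy (3.1). It follows that $c(U,M,\delta)$ is well defined and locally bounded. It is homogeneous of degree one in $M$, and
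$$
c(U,M,\delta)\ \ge\ c(U,M,0)=\tau\big\|\nabla^2g(\xi)^{1/2}M\big\|,\qquad \lim_{\delta\to0}c(U,M,\delta)=c(U,M,0).
$$
For a unit vector $\nu$, formula (2.4) shows that $c(U,\mathcal L(U;\nu),0)$ is the speed of the fastest elastic wave relative to the material.

For the energy (1.2) there is a closed-form bound. Put $\hat c^{\,2}=\tau^2(\partial_\tau^2g+\kappa_1|B|^2+\kappa_2|A|^2)$. Then (3.1) holds for $M=\mathcal L(U;\nu)$ as soon as $\hat c\le c\,(1-\delta/c)^{(\gamma+1)/2}$. Bernoulli's inequality gives
$$
c(U,\mathcal L(U;\nu),\delta)\le\max\Big\{2\delta,\ \hat c+\frac{\gamma+1}2\,\delta\Big\}.
$$

The next estimate replaces the quadratic-form inequality of [25]. It holds for every $\xi^*$, however far from $\xi$.

**Lemma 3.2.** *Let $U\in\mathcal G$, let $M$ be a flux matrix, and let $|v-v^*|\le\delta$. Then for all $\xi^*\in\Omega$,*
$$
\big|(z-z^*)\cdot M(v-v^*)\big|\le\rho\;c(U,M,\delta)\;r(v,\xi).
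$$

*Proof.* We may assume $M\ne0$. Let $w=v-v^*$, $t=\pm1/(\rho c)$ and $\xi'=\xi+tMw\in\Omega$. Taylor's formula and (3.1) give $g(\xi'\,|\,\xi)\le\frac12|w|^2$. By convexity,
$$
0\le g(\xi'\,|\,\xi^*)=g(\xi\,|\,\xi^*)+t\,(z-z^*)\cdot Mw+g(\xi'\,|\,\xi)\le r(v,\xi)+t\,(z-z^*)\cdot Mw .
$$
Taking both signs of $t$ gives the claim. ∎

Now consider finitely many states $U_i\in\mathcal G$ and flux matrices $M_i$ with normals $n_i$. Fix any $\bar z\in\mathbb R^{20}$, for instance one of the $z_i$, and set
$$
\delta=\max_{i,i'}|v_i-v_{i'}|+\max_{i:\,M_i\neq0}\frac{|M_i^\top(z_i-\bar z)|}{\rho_i\,c(U_i,M_i,0)} .\tag{3.2}
$$
This number does not change when the $M_i$ are rescaled. With $\bar z$ chosen among the $z_i$, it tends to zero as the states approach a common state in $\mathcal G$.

**Theorem 3.3 (Splitting).** *Let $\lambda>0$, and suppose that*
$$
\sum_i\omega_i=1,\qquad\sum_iM_i=0,\qquad\omega_i-\lambda\,n_i\cdot v_i\ge\lambda\,c(U_i,M_i,\delta)\quad\text{for all }i.\tag{3.3}
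$$
*Put $\mu_i=\rho_i(\omega_i-\lambda n_i\cdot v_i)$. Then*
$$
\tilde U=\sum_i\big[(\omega_i-\lambda\,n_i\cdot v_i)\,U_i+\lambda S(U_i;M_i)\big]
$$
*belongs to $\mathcal G$, and $s(\tilde U)\ge\min_is_i$. For every concave nondecreasing function $\chi$,*
$$
\tilde\rho\,\chi\big(s(\tilde U)\big)\ge\sum_i\mu_i\,\chi(s_i).\tag{3.4}
$$

*Proof.* Write $c_i=c(U_i,M_i,\delta)$. By (3.3), $\mu_i\ge\lambda\rho_ic_i\ge0$. If some $M_i\ne0$, then that $\mu_i$ is positive. Otherwise $\mu_i=\rho_i\omega_i$ for all $i$. In both cases $\tilde\rho=\sum_i\mu_i>0$.

Define
$$
\tilde v=\tilde m/\tilde\rho,\qquad\tilde s=\sum_i\mu_is_i/\tilde\rho,\qquad\tilde\xi=\tilde\rho^{-1}(1,\tilde B,\tilde A,\tilde\rho\tilde s)\in\Omega.
$$
Then
$$
\begin{aligned}
\tilde\rho\tilde v&=\sum_i\big(\mu_iv_i+\lambda M_i^\top z_i\big),\qquad \tilde\rho\tilde\xi=\sum_i\big(\mu_i\xi_i+\lambda M_iv_i\big),\\
\tilde E&=\sum_i\big(\mu_i(\tfrac12|v_i|^2+g(\xi_i))+\lambda\,z_i\cdot M_iv_i\big).
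\end{aligned}\tag{3.5}
$$
In the formula for $\tilde\rho\tilde\xi$, the first component reads $1=\sum_i\omega_i$, and the last is the definition of $\tilde s$.

We first bound the new velocity. Since $\sum_iM_i=0$, we may replace $z_i$ by $z_i-\bar z$ in the formula for $\tilde\rho\tilde v$. The quantity $|\lambda M_i^\top(z_i-\bar z)|$ is at most $\mu_i$ times the second term of (3.2). Hence $|\tilde v-v_i|\le\delta$ for all $i$.

Next we insert (3.5) into $\ell^*$. For arbitrary auxiliary variables,
$$
\ell^*(\tilde U,\tilde\rho\tilde s)=\sum_i\Big[\mu_i\,r(v_i,\xi_i)+\lambda\,(z_i-z^*)\cdot M_i(v_i-v^*)\Big]-\lambda\,z^*\cdot\Big(\sum_iM_i\Big)v^* .
$$
The last term carries the involution error, and it vanishes by (3.3). Choose $v^*=\tilde v$ and $\xi^*=\tilde\xi$. By Lemma 3.2, each bracket is at least $(\mu_i-\lambda\rho_ic_i)\,r(v_i,\xi_i)\ge0$.

Lemma 3.1 now gives $\tilde U\in\mathcal G(\tilde s)$, so $s(\tilde U)\ge\tilde s\ge\min_is_i$. Inequality (3.4) follows from the monotonicity of $\chi$ and Jensen's inequality. ∎

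**Remark 3.4.** The number of fields $A_a$ and $B_a$ plays no role in the proofs. If $g$ does not depend on $K$, as for neo-Hookean solids, one deletes $A$. A frozen-in magnetic field can be added as a fourth $B_a$.

## 4. Provably PCP schemes

### 4.1. Outline of the Cartesian schemes

Let $h=1/N$, and let $T_j$ be the shift by $h\mathbf e_j$. Put
$$D_j=(T_j-I)/h,\qquad D_j^-=(I-T_j^{-1})/h,\qquad\lambda=\Delta t/h.$$
As in constrained transport (CT) [12], each component of $U$ is assigned a set $J$ of directions:

- $J=\{1,2,3\}$ for $\rho$, $m$ and $E$;
- $J=\{1,2,3\}\setminus\{l\}$ for the $l$-th component of $B_a$;
- $J=\{l\}$ for the $l$-th component of $A_a$.

The value of a component at the grid node $x$ approximates its average over $x+\sum_{j\in J}[0,h]\mathbf e_j$. The *state* $U(x)$ thus consists of the averages over one cell and over the three faces and three edges of that cell which meet at $x$.

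Let $\mathcal A$ denote the exact averaging operator. If $U$ satisfies (2.3), then $\mathcal AU$ satisfies the discrete involutions
$$
D\cdot B_a=0,\qquad D\times A_a=0 .\tag{4.1}
$$

We say that a triple $(G_1,G_2,G_3)$ of vectors in $\mathbb R^{23}$ is of *CT type* if, for some $\varphi_a\in\mathbb R$ and $\psi_a\in\mathbb R^3$, the $A_a$-component of $G_j$ is $\varphi_a\mathbf e_j$ and its $B_a$-component is $\mathbf e_j\times\psi_a$. Such triples form a linear space, which contains $(f_1,f_2,f_3)$. Our schemes have the form
$$
U^{n+1}=U^n-\Delta t\sum_jD_jG_j,\tag{4.2}
$$
with $G(x)$ of CT type at every node. Such an update is locally conservative. It also preserves (4.1), because it changes $A_a$ by $-\Delta t\,D\varphi_a$ and $B_a$ by $-\Delta t\,D\times\psi_a$.

We will construct a safe first-order flux $G^L$ and a high-order flux $G^H$, and choose between them node by node. For this reason both must be local and of CT type.

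### 4.2. The first-order flux

Given $\alpha>0$, let $G^L_j=f_j(U)-\alpha hD_j^-U$ in the components $\rho,m,E$. In the other components, define $G^L$ by
$$
\varphi_a=A_a\cdot v-\alpha h\,D^-\!\cdot A_a,\qquad\psi_a=B_a\times v+\alpha h\,D^-\!\times B_a .
$$
Under (4.1) we have
$$D(D^-\!\cdot A_a)=\sum_jD_jD_j^-A_a,\qquad -D\times(D^-\!\times B_a)=\sum_jD_jD_j^-B_a.$$
So the update (4.2) with $G=G^L$ is, in all components,
$$
U^L=U-\Delta t\sum_jD_jf_j(U)+\alpha h\,\Delta t\sum_jD_jD_j^-U .\tag{4.3}
$$

At a node $x$, let $U_0=U(x)$ and $U_{\pm j}=U(x\pm h\mathbf e_j)$. Define
$$
n_0=-(\mathbf e_1+\mathbf e_2+\mathbf e_3),\qquad n_{+j}=\mathbf e_j,\qquad n_{-j}=0,\qquad M_i=\mathcal L(U_i;n_i).
$$
Let $\delta(x)$ be given by (3.2) with $\bar z=z_0$, and set
$$
\alpha(U)=\max_x\ \max_{i:\,n_i\ne0}\Big\{|v_i|+c\big(U_i,\,M_i/|n_i|,\,\delta(x)\big)\Big\}.\tag{4.4}
$$

**Theorem 4.1.** *Let the grid function $U$ take values in $\mathcal G$ and satisfy (4.1). Suppose that $\alpha\ge\alpha(U)$ and $\lambda\alpha\le1/8$. Then $U^L$ satisfies (4.1), $U^L(x)\in\mathcal G$, and $s(U^L(x))\ge\min_is_i$. For $\eta=\rho\chi(s)$, with any concave nondecreasing $\chi$,*
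$$
\eta(U^L)\ge\eta(U)-\Delta t\sum_jD_jq_j,\qquad q_j=\eta(U)v_j-\alpha hD_j^-\eta(U).\tag{4.5}
$$

*Proof.* The involutions are preserved because $G^L$ is of CT type. By (2.2), the value $U^L(x)$ equals $\tilde U$ of Theorem 3.3 with $\omega_0=1-6\lambda\alpha$ and $\omega_{\pm j}=\lambda\alpha$.

We have $\sum_in_i=0$, and (4.1) states that $\sum_iB_{a,i}\cdot n_i=0$ and $\sum_iA_{a,i}\times n_i=0$. By (2.1), $\sum_iM_i=0$.

Since $\omega_0\ge\frac14\ge\sqrt3\,\lambda\alpha$, we have $\omega_i\ge\lambda\alpha|n_i|$ for all $i$. Together with (4.4) and the homogeneity of $c$, this gives the last condition in (3.3). So Theorem 3.3 applies, and (3.4) is exactly (4.5). ∎

**Remark 4.2.** The same proof covers the classical Lax–Friedrichs scheme for (2.2), with central differences in the flux and in (4.1). There $n_0=0$, $n_{\pm j}=\pm\mathbf e_j/2$, $\omega_{\pm j}=\lambda\alpha/2$, and the CFL condition is $\lambda\alpha\le1/3$. We use (4.3) because its viscosity is a local flux of CT type.

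### 4.3. The high-order flux

Let $k$ be a positive multiple of $4$. We use two one-dimensional operators, both exact for polynomials of degree below $k$:

- $P_j$ recovers the value at a node from the $k$ interval averages placed symmetrically around it;
- $I_j$ recovers an interval average from the $k$ nodal values placed symmetrically around it.

For $k=4$ they are
$$
P_j=\frac{7(I+T_j^{-1})-(T_j+T_j^{-2})}{12},\qquad I_j=\frac{13(I+T_j)-(T_j^{-1}+T_j^2)}{24}.
$$
By the symmetry of the stencils, $P_jI_j$ is symmetric and $P_jD_j$ is skew-symmetric. Hence
$$
\tilde D_j=P_jD_j\prod_{l=1}^3P_lI_l
$$
is a skew-symmetric difference operator that approximates $\partial_j$ with order $k$.

On a component with direction set $J$, define
$$
P=\prod_{l\in J}P_l,\qquad \mathcal I_j=\prod_{l\in J\setminus\{j\}}I_l\prod_{l\notin J\setminus\{j\}}P_lI_l .
$$
If $j\notin J$, that component of a CT-type flux $G_j$ is zero. If $j\in J$, then $PD_j\mathcal I_j=\tilde D_j$.

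The operators $\mathcal I_j$ preserve CT type. Indeed, they act on $\varphi_a$ by $\prod_lP_lI_l$, and on the $l$-th component of $\psi_a$ by $I_l\prod_{l'\ne l}P_{l'}I_{l'}$. Neither of these depends on $j$.

Take an explicit Runge–Kutta method of order $k$, with coefficients $\beta_{pp'}$ and weights $\beta_p$. We require its stability polynomial $\pi$ to satisfy
$$|\pi(\mathrm i\theta)|\le1\quad\text{for }|\theta|\le\theta_0,\text{ with some }\theta_0>0.$$
The classical method serves for $k=4$. For general $k$ one may use the extrapolated Euler method with step numbers $1,\dots,k$ [16, §II.9]. Its polynomial $\pi$ is the Taylor polynomial of the exponential of degree $k$. Since $4$ divides $k$,
$$|\pi(\mathrm i\theta)|^2=1-\frac{2(k+1)}{(k+2)!}\,\theta^{k+2}+O(\theta^{k+3}).$$

We now define
$$
V^{(p)}=PU^n-\Delta t\sum_{p'<p}\beta_{pp'}\sum_j\tilde D_jf_j(V^{(p')}),\qquad G^H_j=\mathcal I_j\sum_p\beta_pf_j(V^{(p)}).\tag{4.6}
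$$
If $G=G^H$ everywhere in (4.2), the point values $V=PU$ advance by one Runge–Kutta step for
$$
V_t=-\sum_j\tilde D_jf_j(V).\tag{4.7}
$$
We call $G^H(x)$ *unavailable* if computing it would require evaluating some $f_j$ outside $\mathcal G$.

### 4.4. The PCP property of the fully discrete schemes

Fix $s_0>s_-$ and a tolerance $\epsilon\ge0$. One time step proceeds as follows.

1. Set $\alpha=\alpha(U^n)$ and choose $\Delta t\le h/(8\alpha)$. Let $\mathcal M$ be the set of nodes where $G^H$ is unavailable.
2. Compute a candidate $U'$ from (4.2), with $G=G^L$ on $\mathcal M$ and $G=G^H$ elsewhere.
3. With $\eta=\rho s$, and with $q_j$ computed from $U^n$ as in (4.5), test at every node whether
$$
U'\in\mathcal G(s_0)\qquad\text{and}\qquad\eta(U')\ge\eta(U^n)-\Delta t\sum_jD_jq_j-\epsilon\,\Delta t .\tag{4.8}
$$
4. If all nodes pass, set $U^{n+1}=U'$. Otherwise, for each failing node $x$, add $x$ and $x+h\mathbf e_j$ ($j=1,2,3$) to $\mathcal M$, and return to step 2.

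**Theorem 4.3.** *Let $U^0$ take values in $\mathcal G(s_0)$ and satisfy (4.1). Then every time step terminates. For all $n$, the solution $U^n$ takes values in $\mathcal G(s_0)$ and satisfies (4.1). The scheme has the conservation form (4.2), and $U^{n+1}$ satisfies the entropy inequality in (4.8).*

*Proof.* We argue by induction on $n$. Every candidate has the form (4.2) with a flux of CT type, so it satisfies (4.1).

The value $U'(x)$ involves $G$ only at $x$ and at the three nodes $x+h\mathbf e_j$. If these four nodes lie in $\mathcal M$, then $U'(x)=U^L(x)$, which passes (4.8) by Theorem 4.1. So every failure strictly enlarges the finite set $\mathcal M$, and the loop ends. The accepted candidate satisfies (4.8). ∎

The proof uses only that $G^H$ is of CT type, so any other CT flux can be safeguarded in the same way. Admissible initial values are always available: take the face and edge averages of $B$ and $A$, the cell averages of $\rho$, $m$ and $\rho s$, and compute $E$ from them.

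### 4.5. DG schemes on general meshes

On a polyhedral mesh we follow the design of [25]. The trial and test functions are piecewise polynomials of degree at most $k$, now for any $k\ge0$, that satisfy (2.3) inside each cell.

Let $x_q$ be the face quadrature points of a cell $\mathcal K$, shared with its neighbors, and let $\nu_q$ be the outward normals there. The weights $w_q>0$ are normalized to approximate $|\mathcal K|^{-1}\int_{\partial\mathcal K}$, and the rule is exact for degree $k$ on each face. Denote the interior and exterior traces at $x_q$ by $U_q^-$ and $U_q^+$, and let $\mathcal L_q^\pm=\mathcal L(U_q^\pm;\nu_q)$. For every test function $\Phi$, the scheme is
$$
\frac1{|\mathcal K|}\frac{d}{dt}\int_{\mathcal K}U_h\cdot\Phi=\frac1{|\mathcal K|}\int_{\mathcal K}\sum_jf_j(U_h)\cdot\partial_j\Phi-\sum_qw_q\,\Phi(x_q)\cdot\Big[\hat f_q+\tfrac12S\big(U_q^-;\mathcal L_q^+-\mathcal L_q^-\big)\Big],\tag{4.9}
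$$
where
$$\hat f_q=\tfrac12\sum_j\nu_{q,j}\big(f_j(U_q^-)+f_j(U_q^+)\big)-\tfrac\alpha2(U_q^+-U_q^-).$$
The volume integral on the right is evaluated by quadrature.

As in [25, 28], we assume a decomposition of the cell average that is exact for degree $k$:
$$\bar U=\sum_q\varpi_qU_q^-+\sum_p\varpi'_pU_h(x'_p),\qquad \varpi_q>0,\quad\varpi'_p\ge0,\quad x_p'\in\mathcal K.$$
Put
$$N_q^+=\mathcal L_q^+,\qquad N_q^-=2\mathcal L_q^--\mathcal L_q^+.$$
Both are flux matrices with normal $\nu_q$. Let $\delta_{\mathcal K}$ be given by (3.2) for the pairs $(U_q^\pm,N_q^\pm)$ and $(U_h(x_p'),0)$.

**Theorem 4.4.** *Suppose that $U_h\in\mathcal G(s_0)$ at all the points above, including the volume quadrature points. Suppose also that, in every cell and for every $q$,*
$$
\alpha\ge|v_q^\pm|+c(U_q^\pm,N_q^\pm,\delta_{\mathcal K}),\qquad\Delta t\,\alpha\,w_q\le\varpi_q .
$$
*Then a forward Euler step for (4.9) produces cell averages in $\mathcal G(s_0)$.*

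*Proof.* Take $\Phi$ constant. The new average has the form $\tilde U$ of Theorem 3.3, with $\lambda=\Delta t$ and the following data.

| State | $\omega_i$ | $M_i$ |
|---|---|---|
| $U_q^+$ | $\frac12\Delta t\,\alpha w_q$ | $\frac12w_qN_q^+$ |
| $U_q^-$ | $\varpi_q-\frac12\Delta t\,\alpha w_q$ | $\frac12w_qN_q^-$ |
| $U_h(x'_p)$ | $\varpi'_p$ | $0$ |

The weights sum to one. The exterior matrices cancel in the sum of the $M_i$, which leaves
$$
\sum_iM_i=\sum_qw_q\mathcal L_q^-=\frac1{|\mathcal K|}\int_{\mathcal K}\mathcal D=0
$$
by the divergence theorem and the local involutions. Both traces have weight at least $\frac12\Delta t\,\alpha w_q$, so the condition on $\alpha$ gives the rest of (3.3). ∎

Since $\mathcal G(s_0)$ is convex, the scaling limiter $U_h\mapsto\bar U+\vartheta(U_h-\bar U)$ of [28] restores the pointwise hypothesis for a suitable $\vartheta\in[0,1]$. It keeps the cell averages and the local involutions. Strong-stability-preserving time stepping [14] is then PCP, provided the conditions of the theorem hold at each stage. Unlike (4.2), this scheme contains a nonconservative term.

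## 5. Convergence to smooth solutions

We return to the scheme of Section 4.4 and show that its safeguards cost no accuracy. Let $\|\Phi\|^2=h^3\sum_x|\Phi(x)|^2$, so that $\|\Phi\|_\infty\le h^{-3/2}\|\Phi\|$.

**Theorem 5.1.** *Let $U_{\rm ex}$ be a $C^\infty$ solution of (2.2)–(2.3) on $\mathbb T^3\times[0,T]$, with values in $\mathcal G$ and initial entropy strictly above $s_0$. Let the tolerance satisfy $\epsilon/\sqrt h\to\infty$ as $h\to0$, for example $\epsilon=h^{1/3}$. Then there are $\lambda_0,h_0,C>0$ with the following property. For $h\le h_0$, run the scheme from $U^0=\mathcal AU_{\rm ex}(0)$ with*
$$\Delta t_n=h\min\{\lambda_0,\ 1/(8\alpha(U^n))\},$$
*the last step being shortened. Then the scheme reaches time $T$, it never uses $G^L$, and*
$$
\|PU^n-U_{\rm ex}(t_n)\|\le Ch^k,\qquad\|U^n-\mathcal AU_{\rm ex}(t_n)\|\le Ch^{k-1}.
$$

The theorem applies in particular to the extension of any smooth solution of (1.1). The reconstructed values then satisfy the algebraic relations between $\rho$, $A$ and $B$ up to $O(h^k)$ in the norm $\|\cdot\|$.

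*Proof.* Constants below are independent of $h$ and $n$. Let $\bar U(t)=\mathcal AU_{\rm ex}(t)$ and $\bar V(t)=P\bar U(t)$. We regard them as functions on $\mathbb T^3$. In every space-time $C^l$ norm,
$$\bar U=U_{\rm ex}+O(h),\qquad\bar V=U_{\rm ex}+O(h^k).$$
Let $\mathcal R$ denote one Runge–Kutta step for (4.7).

*Step 1: consistency.* Let $\bar V^{(p)}$ be the stage values computed from $\bar V(t_n)$. The operators $\tilde D_j$ are bounded from $C^{l+1}$ to $C^l$ uniformly in $h$, and they equal $\partial_j+O(h^k)$ on smooth functions. So $\bar V^{(p)}$ differs by $O(h^k)$, in every $C^l$ norm, from the corresponding stage of the same method applied directly to (2.2).

Those stages are smooth in $(x,\Delta t)$. The order conditions, applied to (2.2) augmented by the time integral of $f_j$, give
$$
\sum_p\beta_pf_j(\bar V^{(p)})=\frac1{\Delta t}\int_{t_n}^{t_{n+1}}f_j(U_{\rm ex})\,dt+O(h^k)\quad\text{in }C^1.\tag{5.1}
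$$
Applying $\sum_j\tilde D_j$, we obtain
$$
\mathcal R\bar V(t_n)=\bar V(t_{n+1})+O(\Delta t\,h^k).\tag{5.2}
$$

*Step 2: linear stability.* Let $\mathcal V_h$ be the space of grid functions with $\tilde D\cdot B_a=0$ and $\tilde D\times A_a=0$. The operator $P$ maps solutions of (4.1) into $\mathcal V_h$. Indeed, $\tilde D\cdot(PB_a)$ is $D\cdot B_a$ composed with a product of the $P_l$ and $I_l$, and the same holds for each component of the curl.

Evaluate $f_j'$, $S_j$ and $H$ at $U_{\rm ex}(t_n)$, and let
$$L\Phi=-\sum_j\tilde D_j(f_j'\Phi).$$
The triple $(f_j'\Phi)_j$ is of CT type, so $L$ takes values in $\mathcal V_h$.

By Proposition 2.1, the matrices $C_j=H(f_j'+S_j)$ are symmetric. Hence
$$
L_0=-\tfrac12H^{-1}\sum_j\big(C_j\tilde D_j+\tilde D_jC_j\big)
$$
is skew-adjoint for the norm $\|\Phi\|_n=\|H^{1/2}\Phi\|$. Both $L$ and $L_0$ have norm $O(1/h)$.

For $\Phi\in\mathcal V_h$ the discrete source term $\sum_jS_j\tilde D_j\Phi$ vanishes. The commutator of $\tilde D_j$ with a Lipschitz matrix function is bounded uniformly in $h$. Therefore $\|(L-L_0)\Phi\|\le C\|\Phi\|$ on $\mathcal V_h$.

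Since $L^l\Phi\in\mathcal V_h$ for all $l\ge0$, the identity
$$L^d-L_0^d=\sum_{l<d}L_0^{d-1-l}(L-L_0)L^l$$
yields $\|\pi(\Delta tL)\Phi-\pi(\Delta tL_0)\Phi\|\le C\Delta t\|\Phi\|$.

Choose $\lambda_0$ so that $\Delta t\|L_0\|_n\le\theta_0$. The spectral theorem then gives $\|\pi(\Delta tL_0)\|_n\le1$. As $H$ is Lipschitz in time,
$$
\|\pi(\Delta tL)\Phi\|_{n+1}\le(1+C\Delta t)\|\Phi\|_n\qquad\text{for }\Phi\in\mathcal V_h .\tag{5.3}
$$

*Step 3: error recursion.* Let
$$y^n=PU^n-\bar V(t_n)\in\mathcal V_h,\qquad d^n=U^n-\bar U(t_n).$$
Both vanish for $n=0$. Assume that $G^L$ has not been used before step $n$, and that $\|y^l\|_\infty\le h$ for all $l\le n$.

Put $y^{(p)}=V^{(p)}-\bar V^{(p)}$. Induction over the stages gives $\|y^{(p)}\|_\infty\le Ch$ and $\|y^{(p)}\|\le C\|y^n\|$. All stage values are thus within $O(h)$ of $U_{\rm ex}(t_n)$, and $G^H$ is available everywhere. Moreover,
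$$
f_j(V^{(p)})-f_j(\bar V^{(p)})=f_j'\,y^{(p)}+O\big(h|y^{(p)}|\big).
$$
The operator $\Delta t\,\tilde D_j$ turns the remainder into a term of norm $O(\Delta t\|y^n\|)$. Hence
$$\mathcal R(PU^n)-\mathcal R\bar V(t_n)=\pi(\Delta tL)y^n+O(\Delta t\|y^n\|).$$

Define $y^{n+1}$ and $d^{n+1}$ from the first candidate $U'$. By (5.2) and (5.3),
$$
\|y^{n+1}\|_{n+1}\le(1+C\Delta t)\|y^n\|_n+C\Delta t\,h^k .
$$
Gronwall's lemma gives $\|y^{n+1}\|\le Ch^k$. Since $k\ge4$, it follows that $\|y^{n+1}\|_\infty\le Ch^{k-3/2}\le h$ for small $h$.

The exact averages $\bar U$ obey (4.2), with $G_j$ equal to the average of $f_j(U_{\rm ex})$ in time and over the directions $J\setminus\{j\}$. By (5.1) and the bound on $y^{(p)}$, this flux differs from $G_j^H$ by $O(h^k)$ in $\|\cdot\|$. Thus $\|d^{n+1}-d^n\|\le C\Delta t\,h^{k-1}$. Summing over the steps,
$$
\|d^{n+1}\|\le Ch^{k-1},\qquad\|d^{n+1}\|_\infty\le Ch^{3/2},\qquad\|d^{n+1}-d^n\|_\infty\le C\Delta t\,h^{3/2}.\tag{5.4}
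$$

*Step 4: the candidate is accepted.* By Proposition 2.1, the exact entropy is constant along particle paths, so it stays strictly above $s_0$. By (5.4), $U^n$ and $U'$ are within $O(h)$ of the exact solution. For small $h$ they therefore lie in a fixed compact subset of $\mathcal G(s_0)$. In particular $\alpha(U^n)$ is bounded, and the time steps are bounded below by a multiple of $h$, except possibly the last.

It remains to bound the entropy residual
$$
\frac{\eta(U')-\eta(U^n)}{\Delta t}+\sum_jD_jq_j .
$$
The exact solution satisfies $\eta_t+\nabla\cdot(\eta v)=0$. So the residual is $O(h)$ when $U^n$ and $U'$ are replaced by $\bar U(t_n)$ and $\bar U(t_{n+1})$.

By (5.4), this replacement changes the time difference by
$$O\big(\|d^{n+1}-d^n\|_\infty/\Delta t+\|d^n\|_\infty\big)=O(h^{3/2}).$$
It changes the flux term by $O(\|d^n\|_\infty/h)=O(h^{1/2})$. The residual is therefore $O(h^{1/2})$, and its absolute value is below $\epsilon$ for small $h$.

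Every node passes (4.8), so $U^{n+1}=U'$ and the induction closes. The error bounds follow from Step 3 and $\bar V=U_{\rm ex}+O(h^k)$. ∎

## 6. Conclusions

We have obtained provably PCP schemes for multidimensional Eulerian elasticity with a general strictly polyconvex energy. After quasi-linearization, the whole effect of the involutions is the single term $z^*\cdot(\sum_iM_i)v^*$. Constrained transport removes it on Cartesian meshes, and the symmetrization source term removes it on general meshes. The Cartesian schemes are also conservative, and they converge with arbitrarily high order to smooth solutions.

The results have the following limits.

- The schemes evolve $\rho$, $A$ and $B$ independently. The Jacobian $1/\rho$ is always positive, but the algebraic relations between these fields are recovered only through convergence.
- The high-order entropy inequality carries the tolerance $\epsilon$. Theorem 4.3 allows $\epsilon=0$, but Theorem 5.1 does not.
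- Convergence after shock formation, boundary conditions and plasticity are not addressed.

## Appendix A. Proof of Proposition 2.1

Define the residuals
$$
R_\rho=\dot\rho+\rho\nabla\cdot v,\qquad R_v=\rho\dot v-\sum_j\mathcal L_j^\top\partial_jz,\qquad R_\xi=\rho\dot\xi-\sum_j\mathcal L_j\partial_jv .
$$
The first component of $R_\xi$ is $-\tau R_\rho$, and its last component is $\rho\dot s$.

For any function $b$ we have $(\rho b)_t+\nabla\cdot(\rho bv)=\rho\dot b+bR_\rho$. In $\sum_j\partial_jS(U;\mathcal L_j)$, the terms in which the derivative falls on $\mathcal L_j$ add up to $S(U;\mathcal D)$. So the left side of (2.4) equals
$$
\Big(R_\rho,\ \ R_v+vR_\rho,\ \ (R_\xi+\xi R_\rho)_F,\ \ (R_\xi+\xi R_\rho)_K,\ \ v\cdot R_v+z\cdot R_\xi+\tau ER_\rho\Big).\tag{A.1}
$$
This is the differential of $(v,\xi)\mapsto U$ applied to $(\tau R_v,\tau R_\xi)$, which proves (2.4).

Let $\Theta=\partial(v,\xi)/\partial U$. Since $\partial_jz=\nabla^2g\,\partial_j\xi$, identity (2.4) gives
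$$
\Theta\,(f_j'+S_j)\,\Theta^{-1}=v_jI-\tau\begin{pmatrix}0&\mathcal L_j^\top\nabla^2g\\ \mathcal L_j&0\end{pmatrix}.
$$
Multiplying on the left by $\operatorname{diag}(I,\nabla^2g)$ makes this matrix symmetric. We may therefore take $H=\Theta^\top\operatorname{diag}(I,\nabla^2g)\,\Theta$.

Finally, if $U$ solves (2.2), then (A.1) equals $S(U;\mathcal D)$. Thus $R_\rho=0$ and $R_v=\mathcal D^\top z$, and $R_\xi$ agrees with $\mathcal Dv$ except in its last component. The energy component becomes
$$2\,z\cdot\mathcal Dv+\rho\,\partial_sg\,\dot s=z\cdot\mathcal Dv,$$
which is the last assertion. ∎
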